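\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,booktabs,pifont,tcolorbox}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcounter{open}
\newenvironment{open}{\refstepcounter{open}\begin{tcolorbox}[colback=gray!7,colframe=black]\textbf{Open Question \theopen:}}{\end{tcolorbox}}
\newcommand{\cmark}{\ding{51}}
\newcommand{\xmark}{\ding{55}}

\title{Market Values and the Limits of Fair Division over Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Indivisible chores arrive one at a time, in an order known in advance. Can they be assigned so that the cumulative allocation is envy-free up to one chore (EF1) after every round? This is known to be possible for two agents and was left open for three or more. We show that it is impossible for every $n\ge3$, even when all costs lie in $[1,1+\varepsilon]$, and that deciding whether such an allocation exists is NP-complete for every fixed $n\ge 3$.

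The proofs use a common market valuation, in the sense of Barman, Ebadian, Latifian, and Shah, as a constraint hidden inside the agents' preferences. The same idea answers a question about goods that are divided repeatedly. When $n$ agents divide the same goods on $n$ days, exact envy-freeness overall can force envy of $\Omega(\sqrt n)$ goods on some day, and this is tight. If envy of one good is allowed overall, then envy of one good per day is always achievable.
\end{abstract}

\section{Introduction}

Much of the work that people share arrives gradually. Shifts come up on a roster, and administrative duties fall due over a term. The calendar is often known beforehand, but a promise that the burden will even out by the end is of little use to someone who is overloaded now, or who may leave early. It is natural to ask for an assignment that is fair at every moment.

For indivisible items, the usual benchmark is \emph{envy-freeness up to one item} (EF1)~\cite{LMMS04,Bud11}. An allocation of a sequence of items is \emph{temporally EF1} (TEF1) if its restriction to every prefix is EF1. For goods, He et al.~\cite{HPPZ19} showed that TEF1 allocations always exist for two agents and may not exist for three. Elkind et al.~\cite{ELLNT25} studied the notion for both goods and chores. For chores, they proved existence for two agents and for several restricted classes of costs. They left open whether a TEF1 allocation of chores always exists, and they proved hardness only for extending a given partial allocation.

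We settle both points using an idea from \emph{fair division with market values}, introduced by Barman et al.~\cite{BELS24}. In that model, an allocation is judged by the agents' subjective valuations and also by one valuation common to everyone. The key observation is that fairness under the common valuation acts as a feasibility constraint. In its stochastic-dominance form, it says that each agent takes one item from each block of $n$ consecutive items in the market ranking.

Our instances have no separate market valuation, so we place one inside the preferences. Each chore costs a large common amount plus a small subjective surcharge. The common part forces one chore per agent in each block. It also uses up the one-chore allowance in the definition of EF1, so that the surcharges are subject to \emph{exact} envy comparisons. These comparisons restrict the order in which the agents may be served, and three blocks suffice to rule out every order.

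\subsection{Our Contributions}

In Section~\ref{sec:chores}, we show that for every $n\ge3$ there is an instance with $4n$ chores of nearly equal cost and no TEF1 allocation (Theorem~\ref{thm:no}). Together with the two-agent result of~\cite{ELLNT25}, this shows that TEF1 is guaranteed for chores exactly when $n\le2$. We then prove that deciding existence is NP-complete for every fixed $n\ge3$ (Theorem~\ref{thm:hard}).

In Section~\ref{sec:repeat}, we turn to the model of Igarashi et al.~\cite{ILNN24}, in which the same goods are divided on each of $k$ days. Exact envy-freeness (EF) overall is achievable when $n$ divides $k$, and for two agents it can be combined with EF1 on every day. We show that this combination fails for large $n$: when $k=n$, the best possible daily guarantee is envy-freeness up to $\Theta(\sqrt n)$ goods (Theorem~\ref{thm:sqrt}). Here the constraint comes from a majority of agents who share one market valuation. On the positive side, the stochastic-dominance strengthening of EF1 (SD-EF1) can always be achieved both daily and overall (Theorem~\ref{thm:positive}). Table~\ref{tab:results} summarizes the results.

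\begin{table}[htbp]
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{lll}
\toprule
\textbf{Setting} & \textbf{Requirement} & \textbf{Result}\\
\midrule
Chores, $n=2$ & EF1 after every round & \cmark\ \cite{ELLNT25}\\
Chores, $n\ge3$ & EF1 after every round & \xmark\ (Theorem~\ref{thm:no})\\
Chores, fixed $n\ge3$ & deciding existence & NP-complete (Theorem~\ref{thm:hard})\\
Repeated goods, $k=n$ & EF overall, EF$c$ daily & $c=\Theta(\sqrt n)$ (Theorem~\ref{thm:sqrt})\\
Repeated goods, any $k$ & SD-EF1 overall and daily & \cmark\ (Theorem~\ref{thm:positive})\\
\bottomrule
\end{tabular}
\caption{Summary of the results. A check mark means that the guarantee is always achievable.}
\label{tab:results}
\end{table}

\subsection{Related Work}

The closest work is that of Elkind et al.~\cite{ELLNT25}. They show that TEF1 allocations exist, for goods and for chores, with two agents, two item types, generalized binary valuations, or suitable unimodal preferences. They also prove that deciding existence is NP-hard for goods. Neither that result nor the counterexample of He et al.~\cite{HPPZ19} transfers directly to chores, because EF1 removes a good from the envied bundle but a chore from the envier's own. To our knowledge, Theorem~\ref{thm:no} is the first counterexample for chores. When future items are unknown, envy must grow with the number of rounds~\cite{BKPP18}. Our lower bounds hold with full knowledge of the future.

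Igarashi et al.~\cite{ILNN24} introduced the repeated model and obtained daily guarantees for two agents, leaving larger $n$ open. Cookson et al.~\cite{CES25} study daily and cumulative guarantees together. For identical days, they combine daily SD-EF1 with a proportionality guarantee overall. Theorem~\ref{thm:positive} strengthens the overall guarantee to SD-EF1.

From Barman et al.~\cite{BELS24} we take the view of a common valuation as a constraint, the block structure of their Lemma~1, and the decomposition of a regular bipartite graph in their Theorem~3. Block constraints, and serving agents in an order compatible with the envy graph, go back to Biswas and Barman~\cite{BB18}; see~\cite{CS26} for recent extensions. The slots in Theorem~\ref{thm:positive} are a discrete form of those used by Aziz et al.~\cite{AFSV24} to round the probabilistic serial rule.

The upper bound in Theorem~\ref{thm:sqrt} follows from Manurangsi and Suksompong~\cite{MS22}. The lower bound borrows pairs of complementary valuations from the same line of work, and the use of about $n/2$ copies of each good from Manurangsi and Meka~\cite{MM25}. Bu and Tao~\cite{BT24} study lotteries in which every agent receives every good with equal probability. In our construction, such equal division is forced by overall envy-freeness.

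\section{Preliminaries}\label{sec:prelim}

Write $[n]=\{1,\dots,n\}$ for the set of agents. An instance of temporal chore division is a sequence of $m$ chores, one per round, with an additive cost function $c_i\ge0$ for each agent $i$. An allocation assigns every chore to one agent. Let $A_i^t$ be the set of chores that agent $i$ receives in the first $t$ rounds.

\begin{definition}[TEF1]
An allocation is \emph{TEF1} if, for every round $t$ and all agents $i,j$, either $A_i^t=\emptyset$ or $c_i(A_i^t\setminus\{e\})\le c_i(A_j^t)$ for some $e\in A_i^t$.
\end{definition}

A \emph{surcharge sequence} is a list $D=(D^1,\dots,D^L)$ of $n\times n$ matrices of nonnegative integers. Rows are indexed by agents and columns by \emph{positions}. An \emph{order} $\pi$ is a bijection from positions to agents, written $(\pi(1),\dots,\pi(n))$. Given orders $\pi_1,\dots,\pi_\ell$, agent $i$'s \emph{view} of agent $j$ after block $\ell$ is
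\[
S_i^\ell(j)=\sum_{b=1}^{\ell}D^b\bigl(i,\pi_b^{-1}(j)\bigr).
\]
We say that $i$ \emph{envies} $j$ after block $\ell$ if $S_i^\ell(i)>S_i^\ell(j)$.

\begin{definition}[Schedule]
A \emph{schedule} for $D$ is a sequence of orders $\pi_1,\dots,\pi_{L+1}$ such that, for each $\ell\in[L]$, no agent envies after block $\ell$ an agent who comes later in $\pi_{\ell+1}$.
\end{definition}

We turn $D$ into a chore instance $I(D)$ as follows. Fix an integer $K\ge0$ and an integer $\Delta$ larger than $\sum_{b,r}D^b(i,r)$ for every $i$. There are $L+1$ consecutive blocks of $n$ chores. Block $b$ has \emph{market cost} $v_b=K+b\Delta$, and its $r$th chore costs agent $i$
\[
v_b+D^b(i,r),\qquad\text{where } D^{L+1}=0.
\]
Taking $K=\lceil (L+2)\Delta/\varepsilon\rceil$ and dividing all costs by $K$ puts them in $[1,1+\varepsilon]$.

The following lemma describes the constraint that the market costs impose.

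\begin{lemma}\label{lem:market}
An allocation of $I(D)$ is TEF1 if and only if every agent receives exactly one chore from each block and the orders in which they receive these chores form a schedule for $D$.
\end{lemma}
\begin{proof}
Every view lies in $[0,\Delta)$ and every $v_b$ is at least $\Delta$. Moreover, for each agent, every chore of block $b$ costs more than every earlier chore.

Suppose that each of the first $b-1$ blocks gave one chore to each agent, and let $B=v_1+\dots+v_{b-1}$. At the start of block $b$, agent $j$'s bundle costs agent $i$ exactly $B+S_i^{b-1}(j)$. Call an agent \emph{served} once she has a chore of block $b$.

If some agent $i$ receives a second chore of block $b$, then some agent $j$ is unserved at that moment. After its costliest chore is removed, $i$'s bundle still costs her at least $B+v_b>B+S_i^{b-1}(j)$. This violates TEF1.

Now consider a round of block $b$ by which nobody has received two of its chores, and fix agents $i\ne j$.
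\begin{itemize}
\item If $i$ is unserved, her bundle is empty when $b=1$. When $b>1$, removing her chore of block $b-1$ leaves a cost below $B$. In both cases EF1 holds from $i$ to $j$.
\item If both are served, removing $i$'s latest chore leaves a cost of $B+S_i^{b-1}(i)<B+v_b$. Agent $j$'s bundle costs her at least $B+v_b$, so EF1 holds.
\item If $i$ is served and $j$ is not, then $i$'s costliest chore is her latest one. Hence EF1 holds from $i$ to $j$ exactly when $S_i^{b-1}(i)\le S_i^{b-1}(j)$.
\end{itemize}
The last case occurs precisely for the pairs in which $i$ precedes $j$ in $\pi_b$. The lemma follows by induction on $b$.
\end{proof}

\section{Chores Arriving over Time}\label{sec:chores}

By Lemma~\ref{lem:market}, it suffices to study schedules. We first show that they need not exist, and then that their existence is hard to decide.

\subsection{Non-Existence}

Our first tool lets the last matrix dictate an order. An assignment of \emph{homes} gives each agent $i$ a nonempty set $H_i$ of positions, so that any two homes are equal or disjoint and exactly $|H_i|$ agents have home $H_i$.

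\begin{lemma}\label{lem:home}
Fix homes and a number $\Gamma$. Suppose that, in a schedule, $S_i^L(j)<\Gamma$ when $j$'s position in $\pi_L$ belongs to $H_i$, and $S_i^L(j)\ge\Gamma$ otherwise. Then $\pi_L$ places every agent in her home.
\end{lemma}
\begin{proof}
Call an agent \emph{misplaced} if her position in $\pi_L$ is outside her home. If $i$ is misplaced, then by counting, some position in $H_i$ is occupied by an agent $j$ with a different home. Thus $j$ is misplaced too, and $S_i^L(i)\ge\Gamma>S_i^L(j)$. So every misplaced agent envies another misplaced agent. The first of them in $\pi_{L+1}$ would envy a later agent, which a schedule forbids.
\end{proof}

It is therefore enough to exclude a single order from a single block. For three agents, the following matrices do this:
\[
D^1=\begin{pmatrix}0&1&2\\1&0&2\\0&2&3\end{pmatrix},\qquad
D^2=\begin{pmatrix}2&0&2\\3&5&0\\4&2&0\end{pmatrix}.
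\]

\begin{lemma}\label{lem:gadget}
Consider a surcharge sequence that begins with $D^1,D^2$.
\begin{enumerate}
\item[(a)] In every schedule, all views after block $2$ lie in $[0,6]$, and agent $3$ is not first in $\pi_3$.
\item[(b)] The orders $\pi_1=\pi_2=(3,1,2)$ and $\pi_3=(2,1,3)$ satisfy the schedule condition for $\ell=1,2$.
\end{enumerate}
\end{lemma}
\begin{proof}
The third entry of each row of $D^1$ is strictly the largest. The last agent of $\pi_1$ thus envies both others and is also last in $\pi_2$. So $\pi_2$ either equals $\pi_1$ or exchanges its first two agents. In the two cases, the views after block $2$ are
\[
V=\begin{pmatrix}2&1&4\\4&5&2\\4&4&3\end{pmatrix}
\qquad\text{and}\qquad
V'=\begin{pmatrix}3&0&4\\3&6&2\\6&2&3\end{pmatrix},
\]
where entry $(i,r)$ is agent $i$'s view of agent $\pi_2(r)$. All entries lie in $[0,6]$.

Suppose that agent $3$ is first in $\pi_3$, so that she envies nobody after block $2$.

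\emph{Case 1: $\pi_2=\pi_1$.} The first agent of $\pi_2$ holds the first chore of block $1$ and does not envy the holder of the second. By $D^1$, she is not agent $2$. By the last row of $V$, agent $3$ occupies position $3$. Hence $\pi_2=(1,2,3)$. Now agent $1$ envies agent $2$ because $2>1$, and agent $2$ envies agent $1$ because $5>4$.

\emph{Case 2: $\pi_2\neq\pi_1$.} The first agent of $\pi_2$ holds the second chore of block $1$ and does not envy the holder of the first. By $D^1$, she is agent $2$. By the last row of $V'$, agent $3$ occupies position $2$. Hence $\pi_2=(2,3,1)$. Now agent $1$ envies agent $2$ because $4>3$, and agent $2$ envies agent $1$ because $3>2$.

In both cases neither of agents $1$ and $2$ can precede the other in $\pi_3$. This contradiction proves (a).

For (b), after block $1$ agent $3$ envies nobody and agent $1$ does not envy agent $2$. After block $2$, the matrix $V$ shows that agents $1$ and $2$ envy nobody.
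\end{proof}

The next lemma extends any three-agent construction to more agents.

\begin{lemma}\label{lem:pad}
Given a three-agent surcharge sequence $D$ of length $L\ge2$ and $n\ge3$, one can construct in polynomial time an $n$-agent sequence of length $L$ that has a schedule if and only if $D$ does.
\end{lemma}
\begin{proof}
Let $\Delta$ exceed $\sum_{b,r}D^b(i,r)$ for each $i$, and put $\Gamma=(n+1)\Delta$. Give agents $1,2,3$ the home $\{1,2,3\}$, and give each agent $j\ge4$ the home $\{j\}$. Extend each $D^b$ to an $n\times n$ matrix with zeros. In the first matrix, add $r\Delta$ to every entry of column $r$, for each $r\ge4$. In the last matrix, add $\Gamma$ to each entry $(i,r)$ with $r\notin H_i$.

After any block $\ell\in[L-1]$, every view of agent $\pi_1(r)$ with $r\ge4$ lies in $[r\Delta,(r+1)\Delta)$, and every view of the other three agents lies in $[0,\Delta)$. In a schedule, therefore, $\pi_\ell(r)=\pi_1(r)$ for all $r\ge4$ and $\ell\le L$.

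Without the final addition of $\Gamma$, all views are below $\Gamma$. By Lemma~\ref{lem:home}, everyone is at home in $\pi_L$. Thus agents $1,2,3$ occupy the first three positions in $\pi_1,\dots,\pi_L$, and their views of one another are those given by $D$. Deleting the other agents from all the orders yields a schedule for $D$.

Conversely, append $4,\dots,n$ to every order of a schedule for $D$. The intervals above give the schedule condition for $\ell<L$. After block $L$, each agent $j\ge4$ envies nobody, and agents $1,2,3$ envy no agent $j\ge4$. So the condition also holds for $\ell=L$.
\end{proof}

\begin{theorem}\label{thm:no}
For every $n\ge3$ and $\varepsilon>0$, there is an instance with $n$ agents and $4n$ chores, with all costs in $[1,1+\varepsilon]$, that has no TEF1 allocation.
\end{theorem}
\begin{proof}
Let
\[
J=\begin{pmatrix}1&0&1\\1&1&0\\0&1&1\end{pmatrix},
\]
and consider the sequence $(D^1,D^2,7J)$. Give each agent the single position at which her row of $J$ is zero as her home. In a schedule, all views after block $2$ are at most $6$. Lemma~\ref{lem:home} with $\Gamma=7$ then gives $\pi_3=(3,1,2)$, contrary to Lemma~\ref{lem:gadget}(a). Hence this sequence has no schedule.

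By Lemma~\ref{lem:pad}, there is an $n$-agent sequence of length $3$ with no schedule. Lemma~\ref{lem:market}, with $K$ large and the costs rescaled, completes the proof.
\end{proof}

Table~\ref{tab:instance} shows the three-agent instance for $K=0$ and $\Delta=100$.

\begin{table}[htbp]
\centering
\small
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{c|ccc|ccc|ccc|ccc}
Round &1&2&3&4&5&6&7&8&9&10&11&12\\
\hline
Agent 1&100&101&102&202&200&202&307&300&307&400&400&400\\
Agent 2&101&100&102&203&205&200&307&307&300&400&400&400\\
Agent 3&100&102&103&204&202&200&300&307&307&400&400&400\\
\hline
\end{tabular}
\caption{A sequence of chores with no TEF1 allocation.}
\label{tab:instance}
\end{table}

The construction depends on EF1 being exact. It says nothing about an allowance of two chores.

\begin{open}
Is there a constant $c$, independent of $n$, such that every sequence of chores has an allocation that is envy-free up to $c$ chores after every round?
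\end{open}

\subsection{Computational Complexity}

\begin{theorem}\label{thm:hard}
For every fixed $n\ge3$, deciding whether a sequence of chores has a TEF1 allocation is NP-complete. For every fixed $\varepsilon>0$, this remains true when all costs lie in $[1,1+\varepsilon]$.
\end{theorem}
\begin{proof}
Membership in NP is immediate. By Lemmas~\ref{lem:market} and~\ref{lem:pad}, it suffices to prove that the existence of a schedule is NP-hard for three agents.

We reduce from \textsc{Partition}~\cite{Karp72}: given positive integers $a_1,\dots,a_q$ with sum $2A$, decide whether some of them sum to $A$. Begin with $D^1,D^2$ from Lemma~\ref{lem:gadget}, followed by
\[
D^3=\begin{pmatrix}7&0&14\\7&0&14\\0&7&7\end{pmatrix},\qquad
D^4=\begin{pmatrix}0&21&21\\21&0&21\\0&0&100A+21\end{pmatrix}.
\]
For $t\in[q]$, the matrix $D^{4+t}$ has third row $(50a_t,0,0)$. The matrix $D^{q+5}$ has third row $(50A+41,\,50A+41,\,0)$. In these $q+1$ matrices, the first two rows are zero. Finally, $D^{q+6}=\Gamma J$, where $J$ is as in Theorem~\ref{thm:no} and $\Gamma$ exceeds the sum of all entries of the earlier matrices.

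\emph{A schedule gives a partition.} By Lemma~\ref{lem:gadget}(a), agent $3$ is not first in $\pi_3$, and all views after block $2$ are at most $6$. So after block $3$ she envies agent $\pi_3(1)$, and she is not first in $\pi_4$. The first agent of $\pi_4$ is therefore $1$ or $2$. That agent must be $\pi_3(2)$, since otherwise she would envy $\pi_3(2)$. The remaining agent is $\pi_3(1)$, whom agent $3$ envies. Thus agent $3$ is last in $\pi_4$.

All views after block $3$ lie in $[0,20]$. After each of blocks $4,\dots,q+4$, agent $3$'s view of herself is at least $100A+21$, while her views of the others are at most $100A+20$. Hence she is last in $\pi_5,\dots,\pi_{q+5}$.

For $j\in\{1,2\}$, let $\sigma_j$ be the sum of those $a_t$ for which $j$ is first in $\pi_{4+t}$. Then $\sigma_1+\sigma_2=2A$, and
\begin{equation}\label{eq:test}
S_3^{q+5}(3)-S_3^{q+5}(j)=50(A-\sigma_j)-20+\rho_j,
\end{equation}
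where $\rho_j=S_3^3(3)-S_3^3(j)\in[-20,20]$. The right side is at most $0$ if $\sigma_j\ge A$, and at least $10$ if $\sigma_j\le A-1$.

Lemma~\ref{lem:home} gives $\pi_{q+6}=(3,1,2)$, so agent $3$ envies nobody after block $q+5$. It follows that $\sigma_1=\sigma_2=A$.

\emph{A partition gives a schedule.} Start with the three orders of Lemma~\ref{lem:gadget}(b). After block $3$, agent $1$ envies nobody and agent $2$ does not envy agent $3$. We may therefore take $\pi_4=(1,2,3)$.

After block $4$, agents $1$ and $2$ view themselves at no more than $20$ and everyone else at no less than $21$. Their views do not change through block $q+5$. So we may choose $\pi_{4+t}\in\{(1,2,3),(2,1,3)\}$ to make $\sigma_1=\sigma_2=A$, and take $\pi_{q+5}=(1,2,3)$.

By~\eqref{eq:test}, nobody envies anybody after block $q+5$, so we may take $\pi_{q+6}=(3,1,2)$. After block $q+6$ there is again no envy, and any $\pi_{q+7}$ completes the schedule.
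\end{proof}

\section{Goods Divided Repeatedly}\label{sec:repeat}

Now a set $M$ of goods is divided on each of $k$ days, and each agent $i$ has an additive utility $u_i\ge0$. An agent's \emph{overall bundle} is the multiset of goods that she receives on all days. The sequence is \emph{EF overall} if every agent values her overall bundle at least as much as any other. A day's allocation $(A_1,\dots,A_n)$ is \emph{EF$c$} if, for all $i,j$, one can remove at most $c$ goods from $A_j$ so that $i$ values $A_i$ at least as much as the remainder.

\subsection{Exact Envy-Freeness Overall}

Let $k=sn$ for a positive integer $s$. Giving each good to each agent $s$ times is EF overall. We first show that a large enough group with a common valuation makes this the only possibility.

\begin{lemma}\label{lem:equal}
Let $M=\{g_1,\dots,g_m\}$ and $(s+1)h<n$. Suppose that $n-h$ agents have the market valuation $v(g_r)=(k+1)^r$. If a sequence is EF overall, then every agent receives every good exactly $s$ times.
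\end{lemma}
\begin{proof}
All multiplicities lie in $\{0,\dots,k\}$, so an overall bundle is determined by its market value. The $n-h$ market agents do not envy each other. They therefore receive the same overall bundle $X$.

Each good has multiplicity at most $sn/(n-h)<s+1$ in $X$. Hence $v(X)\le s\,v(M)$, which is the average market value of the $n$ overall bundles. Since the market agents envy nobody, no bundle has market value above $v(X)$. So every bundle has value exactly $s\,v(M)$ and contains each good $s$ times.
\end{proof}

The other $h$ agents will have binary utilities, chosen so that equal division cannot be carried out fairly day by day.

\begin{lemma}\label{lem:signs}
Let $d\ge1$, $p=64d$, and $\theta\in[1/3,1/2]$. There are vectors $\xi_1,\dots,\xi_p\in\{-1,1\}^d$ such that every $z\in\mathbb Z_{\ge0}^d$ with $\|z\|_1\le d$ satisfies
\[
\sum_{\ell=1}^{p}\bigl|\langle\xi_\ell,\,z-\theta\mathbf 1\rangle\bigr|\ge\frac{p\sqrt d}{96}.
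\]
\end{lemma}
\begin{proof}
Choose the vectors independently and uniformly. Fix $z$ and put $y=z-\theta\mathbf 1$. Every coordinate of $y$ has absolute value at least $1/3$, so $\|y\|_2\ge\sqrt d/3$.

The variable $Z=\langle\xi_\ell,y\rangle$ has $\mathbb E Z^2=\|y\|_2^2$ and $\mathbb E Z^4\le3\|y\|_2^4$. By the Paley--Zygmund inequality, $|Z|\ge\|y\|_2/2$ with probability at least $3/16$. By Hoeffding's inequality, the probability that this holds for fewer than $p/16$ indices is at most $e^{-p/32}=e^{-2d}$.

There are $\binom{2d}{d}\le4^d<e^{2d}$ choices of $z$. Hence some choice of vectors gives, for every $z$, at least $p/16$ terms of size at least $\sqrt d/6$.
\end{proof}

\begin{theorem}\label{thm:sqrt}
Let $k=sn$. Every instance has a sequence that is EF overall and EF$c$ on every day with $c=O(\sqrt n)$. There is an instance in which every such sequence has
\[
c\ge\frac{\sqrt d}{768},\qquad\text{where } d=\left\lfloor\frac{n-1}{128(s+1)}\right\rfloor.
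\]
In particular, for $k=n$ the best guarantee is $c=\Theta(\sqrt n)$.
\end{theorem}
\begin{proof}
For the upper bound, we use the following result of Manurangsi and Suksompong~\cite{MS22}. For any $n$ additive utilities and any number of bundles, the goods can be partitioned so that every agent values every bundle at least as much as any other bundle with $O(\sqrt n)$ goods removed. Take such a partition into $n$ bundles and rotate the bundles among the agents cyclically. Each agent then receives each good $s$ times.

For the lower bound, assume $d\ge1$, and set $p=64d$ and $\theta=\lfloor n/2\rfloor/n$. There are $d$ types of goods, with $\lfloor n/2\rfloor$ goods of each type. For each vector $\xi_\ell$ from Lemma~\ref{lem:signs}, create two \emph{watchers}. One values the goods whose type has sign $+1$ at $1$ and the others at $0$. The other has the complementary utility. The remaining agents have the market valuation of Lemma~\ref{lem:equal}. That lemma applies because $h=2p=128d$ satisfies $(s+1)h<n$.

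Consider a sequence that is EF overall and EF$c$ on every day. For a day's allocation $(A_1,\dots,A_n)$ and a watcher $i$, write
\[
\delta_{ij}=u_i(A_j)-u_i(M)/n.
\]
By Lemma~\ref{lem:equal}, the sum of $\delta_{ii}$ over all days is zero. Fix a day on which $\sum_i\delta_{ii}\le0$, where the sum is over the watchers.

The watchers' utilities are binary, so EF$c$ gives $\delta_{ij}\le\delta_{ii}+c$ for all $j$. Since $\sum_j\delta_{ij}=0$, we have $\delta_{ii}+c\ge0$ and
\[
\sum_j|\delta_{ij}|=2\sum_j\max\{\delta_{ij},0\}\le2n(\delta_{ii}+c).
\]
Summing over the $2p$ watchers yields $\sum_{i,j}|\delta_{ij}|\le4npc$.

Let $z_j\in\mathbb Z_{\ge0}^d$ count the goods of each type in $A_j$. If $i$ and $i'$ are the two watchers for $\xi_\ell$, then
\[
\delta_{ij}-\delta_{i'j}=\langle\xi_\ell,\,z_j-\theta\mathbf 1\rangle.
\]
There are at most $dn/2$ goods, so at least $n/2$ bundles have $\|z_j\|_1\le d$. Applying Lemma~\ref{lem:signs} to these bundles gives $\sum_{i,j}|\delta_{ij}|\ge np\sqrt d/192$. Comparing the two estimates gives $c\ge\sqrt d/768$.
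\end{proof}

We have not optimized the constants. The bound rules out daily EF1 only when $n$ is large and $k$ is at most a small constant times $n^2$.

\begin{open}
For each $n\ge3$, is there a number of days $k$, depending only on $n$, for which EF overall and EF1 on every day can always be achieved together?
\end{open}

\subsection{Envy of One Good Overall}

The obstruction disappears when the overall requirement is relaxed by one good. Say that agent $i$ \emph{SD-prefers} $X$ to $Y$ if there is an injection $\varphi:Y\to X$ with $u_i(\varphi(g))\ge u_i(g)$ for all $g\in Y$. An allocation is \emph{SD-EF1} if, for all $i,j$, either $A_j$ is empty or $i$ SD-prefers $A_i$ to $A_j$ with one good removed. This implies EF1. For overall bundles, copies count as distinct goods.

\begin{theorem}\label{thm:positive}
For all $n$ and $k$, there is a sequence that is SD-EF1 overall and SD-EF1 on every day. It can be computed in time polynomial in $k$ and the input size.
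\end{theorem}
\begin{proof}
Add dummy goods until the number of goods, $m$, is divisible by $n$. Each agent ranks the goods by utility, breaking ties arbitrarily and placing the dummies last. Make $k$ copies of every good and run round-robin on all $km$ copies.

Split each agent's picks into $m/n$ consecutive \emph{slots} of $k$ picks. Form a bipartite multigraph between the $m$ slots and the $m$ goods, with one edge for each pick. This graph is $k$-regular, so it decomposes into $k$ perfect matchings in polynomial time. Use one matching for each day. Every agent then receives, on each day, one good from each of her slots.

Each pick in agent $i$'s slot $\ell$ precedes each pick in agent $j$'s slot $\ell+1$. On any day, therefore, $i$ ranks her good from slot $\ell$ at least as highly as $j$'s good from slot $\ell+1$. This gives the required injection once $j$'s good from slot $1$ is removed.

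The overall bundles are the round-robin bundles, and $i$'s $\ell$th pick precedes $j$'s $(\ell+1)$st pick. So the same argument applies overall.

Finally, a dummy is picked only after all real copies are gone. The injections thus map real goods to real goods, and if the good removed from a bundle is a dummy, then that bundle has no real goods. Deleting the dummies preserves both guarantees.
\end{proof}

\section{Conclusion and Future Work}

A common market valuation can serve as a tool for lower bounds in models that have no market. When it dominates the costs, it reduces temporal EF1 to exact comparisons between small surcharges. This shows that TEF1 allocations of chores are guaranteed only for $n\le2$, and that their existence is NP-complete to decide for every larger fixed $n$. When a large majority of the agents hold it, it reduces overall envy-freeness to equal division, which gives the tight $\Theta(\sqrt n)$ bound for $n$ repeated days.

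Besides the two questions above, one case lies between our two models. The counterexample for chores uses market costs that increase from block to block, while Theorem~\ref{thm:positive} controls individual days and the final total only. We do not know whether EF1 can be maintained after every day when the same items recur.

\end{document}
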